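\documentclass{amsart}

\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fdmod}{mod}
\DeclareMathOperator{\tors}{tors}

\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
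\newcommand{\ra}{\rightarrow}

\numberwithin{equation}{section}

\begin{document}
\title[Infinitely many maximal green sequences]{Infinitely many maximal green sequences via recollements for hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"ustle, Dupont and P\'erotin showed that an acyclic quiver has finitely many maximal green sequences if it is Dynkin, Euclidean or has three vertices. By gluing t-structures along recollements, we show that this fails for acyclic quivers in general. Every orientation of the tree $T_{2,4,5}$ or $T_{2,3,7}$ has a maximal green sequence of each length that is at least its number of vertices, and so does every acyclic quiver with such a convex subquiver. As a corollary, all these quivers satisfy the no gap conjecture.
\end{abstract}
\maketitle

\section{Introduction}

Maximal green sequences are certain sequences of quiver mutations. They were introduced by Keller (\cite{Ke1}), who showed that each of them factorises the refined Donaldson--Thomas invariant of the quiver into quantum dilogarithms. For an acyclic quiver they can be read in the derived category of the path algebra. There they are the ways of passing from the standard t-structure to its shift by finitely many simple tilts, in the sense of Happel, Reiten and Smal{\o} (\cite{HRS}), all in the same direction.

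Every acyclic quiver has a maximal green sequence, and a basic problem is whether it has only finitely many. Br\"ustle, Dupont and P\'erotin (\cite{BDP}) proved finiteness for Dynkin quivers, for Euclidean quivers and for acyclic quivers with three vertices. Br\"ustle, Hermes, Igusa and Todorov (\cite{BHIT}) extended this to quivers that are mutation equivalent to Euclidean ones. To our knowledge the problem has remained open for wild acyclic quivers, and we know of no earlier example of any quiver with infinitely many maximal green sequences.

A second problem from \cite{BDP} is the no gap conjecture. It predicts that the lengths of the maximal green sequences of a quiver form a set of consecutive integers. It was proved by Garver and McConville (\cite{GM}) in mutation type $A$, and by Hermes and Igusa (\cite{HI}) for Dynkin and Euclidean quivers. The largest length for a Euclidean quiver was determined by Apruzzese and Igusa (\cite{AI}) in type $\tilde A$ and by Kase and Nakashima (\cite{KN}) in the other types.

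Our approach has a parallel in the work of Liu and Vit\'oria (\cite{LV}). They proved that, over a piecewise hereditary algebra, a bounded t-structure with length heart is glued, in the sense of Beilinson, Bernstein and Deligne (\cite{BBD}), along the recollement generated by an exceptional object. Such a t-structure is thus controlled by a perpendicular category of smaller rank. In finite representation type they also used the Auslander--Reiten translation $\tau$ to move this recollement to one given by a vertex. A related reduction for torsion classes over arbitrary algebras is due to Jasso (\cite{J}).

In this paper we apply this reduction to whole chains of t-structures, and we answer the finiteness problem in the negative. Write $T_{u,v,w}$ for the tree with one branch vertex and three arms, having $u-1$, $v-1$ and $w-1$ further vertices. Our main result (Theorem \ref{main}) is the following. \emph{If an acyclic quiver with $n$ vertices has a convex subquiver with underlying graph $T_{2,4,5}$ or $T_{2,3,7}$, then the lengths of its maximal green sequences are exactly the integers $\ell\geq n$.} The smallest of these quivers have nine vertices. The result also proves the no gap conjecture for these quivers, which include almost all acyclic quivers without multiple arrows, in the sense of Corollary \ref{almost all}.

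The proof rests on a sequence of rigid regular modules, periodic up to a power of $\tau$, whose perpendicular categories are of Dynkin type. Each of them allows only finitely many glued t-structures of the relevant kind, and the finite families attached to consecutive modules overlap. A chain of simple tilts can therefore follow the sequence for as long as we wish. It is then completed by means of a $\tau$-translate of the recollement given by a vertex.

Section 2 collects the known results that we use. In section 3 we obtain finite intervals of torsion classes from recollements, and in section 4 we study the lengths of chains assembled from such intervals. Section 5 constructs the sequence of rigid modules for the two trees. All the computations are in one table, which can be checked by hand. The main result and its corollaries are proved in section 6.

\section{Preliminaries}

In this section we fix notation and state the facts we need about hereditary algebras, torsion classes and recollements. Throughout, $\K$ is an algebraically closed field, $Q$ is a finite acyclic quiver with $n$ vertices and $A=\K Q$. We identify $\fdmod A$ with the category of finite dimensional representations of $Q$, and write $\Dcal^b(A)$ for its bounded derived category. A subcategory of $\fdmod A$ is called {\em finite} if it has finitely many indecomposable objects up to isomorphism.

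\subsection{Hereditary algebras}
See \cite{H,Kr} for the following facts. Every object of $\Dcal^b(A)$ is a direct sum of shifts of modules. The translation $\tau$ is an autoequivalence of $\Dcal^b(A)$, and
\begin{equation}\label{AR}
\Hom(M,N[1])\cong \Hom(N,\tau M)^*\cong\Hom(\tau^{-1}N,M)^*.
\end{equation}
The Euler form $\langle M,N\rangle=\sum_i(-1)^i\dim\Hom(M,N[i])$ is given on dimension vectors by
\[
\langle x,y\rangle=\sum_{i}x(i)y(i)-\sum_{i\ra j}x(i)y(j).
\]

Suppose that $Q$ is connected and not Dynkin. For $P$ indecomposable projective and $k\geq 0$, the object $\tau^{-k}P$ is a module. These are the indecomposable {\em preprojective} modules. Only finitely many indecomposable modules have a n\-on\-zero map to a given preprojective module. Preinjective modules are defined dually, and a module is {\em regular} if it has no preprojective or preinjective summand. The translation restricts to an autoequivalence of the category of regular modules. For maps between regular modules, $\tau$ preserves injectivity and $\tau^{-1}$ preserves surjectivity.

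\begin{lemma}[\cite{HR} Lemma 4.1]\label{HR}
Let $M$ and $N$ be indecomposable modules with $\Ext^1(N,M)=0$. Then every nonzero map $M\ra N$ is injective or surjective.
\end{lemma}

A module $U$ is {\em rigid} if $\Ext^1(U,U)=0$. We put
\[
\Ecal(U)=\{M\in\fdmod A:\Ext^1(U,M)=0\},\qquad U^\perp=\{M\in\Ecal(U):\Hom(U,M)=0\}.
\]

\begin{theorem}[\cite{GL,S}]\label{perp}
Let $U$ be rigid, with $t$ indecomposable summands up to isomorphism. Then $U^\perp$ is closed under kernels, cokernels and extensions, and it is equivalent to $\fdmod\K Q'$ for an acyclic quiver $Q'$ with $n-t$ vertices.
\end{theorem}

In particular, by Gabriel's theorem, $U^\perp$ is finite if $\langle M,M\rangle>0$ for every nonzero $M\in U^\perp$.

\subsection{Torsion classes and maximal green sequences}
A {\em torsion class} is a subcategory of $\fdmod A$ closed under quotients and extensions. For example, $\Ecal(U)$ is a torsion class because $A$ is hereditary. Torsion classes form a lattice $\tors A$ under inclusion, and we write $[\Tcal,\Tcal']$ for its intervals. A torsion class $\Tcal$ is determined by its torsion-free class $\{M:\Hom(\Tcal,M)=0\}$. The {\em length} of a finite chain is its number of strict inclusions.

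Add to $Q$ a frozen vertex $i'$ and an arrow $i\ra i'$ for every vertex $i$. In a quiver obtained from this one by mutations at non-frozen vertices, a non-frozen vertex is {\em green} if it receives no arrow from a frozen vertex. A {\em maximal green sequence} for $Q$ is a finite sequence of mutations, each at a vertex that is green at that moment, after which no vertex is green. We write $L(Q)$ for the set of lengths of such sequences. Mutating at a green vertex leaves all other green vertices green. Hence every vertex must be mutated, and
\begin{equation}\label{lower}
L(Q)\subset\{\ell\in\Z:\ell\geq n\}.
\end{equation}

\begin{theorem}[\cite{BDP,DIJ}; see \cite{Ke2} and its appendix]\label{dictionary}
The maximal green sequences for $Q$ are in length preserving bijection with the finite maximal chains in $\tors A$. All torsion classes in such a chain are functorially finite.
\end{theorem}

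From now on we identify maximal green sequences with these chains. Duality gives an order reversing bijection between $\tors\K Q$ and $\tors\K Q^{\rm op}$. So $L(Q)=L(Q^{\rm op})$, and the convention chosen for arrows does not matter.

\begin{proposition}[\cite{DIRRT} Theorems 4.12 and 4.16]\label{polygon}
Let $\Tcal$ be a functorially finite torsion class, and let $\Tcal_1\neq\Tcal_2$ be two torsion classes covering it. Then $[\Tcal,\Tcal_1\vee\Tcal_2]$ is isomorphic to $\tors\K Q'$ for an acyclic quiver $Q'$ with two vertices.
\end{proposition}

In \cite{DIRRT} this interval is identified with the lattice of torsion classes in the perpendicular category of a $\tau$-rigid pair with $n-2$ summands. That category has the stated form by Theorem \ref{perp}, applied to the full subquiver of $Q$ determined by the projective part of the pair. Note that $\tors\K Q'$ is a square if $Q'$ has no arrow, a pentagon with sides of lengths $2$ and $3$ if it has one arrow, and infinite otherwise.

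\subsection{Recollements}
Consider a recollement of a triangulated category $\Dcal$ by $\Ycal$ and $\Xcal$, with embedding $i_*:\Ycal\ra\Dcal$, quotient functor $j^*:\Dcal\ra\Xcal$, and respective left adjoints $i^*$ and $j_!$. A pair of t-structures in $\Xcal$ and $\Ycal$ {\em induces} a t-structure in $\Dcal$, with aisle
\[
\{Z\in\Dcal: j^*Z\in\Xcal^{\leq0},\ i^*Z\in\Ycal^{\leq 0}\}.
\]

\begin{proposition}[\cite{BBD} Proposition 1.4.12; see also \cite{LV} Section 3]\label{BBD}
A t-structure with aisle $\Dcal^{\leq0}$ is induced if and only if $j_!j^*\Dcal^{\leq 0}\subset\Dcal^{\leq0}$. In that case it is induced from its {\em restrictions}, which have aisles $j^*\Dcal^{\leq0}$ and $\{Y\in\Ycal:i_*Y\in\Dcal^{\leq0}\}$.
\end{proposition}

The indecomposable summands of a rigid module $U$ can be ordered into an exceptional sequence (\cite[Corollary 4.2]{HR}). So $\End(U)$ has finite global dimension and $U$ generates an admissible subcategory of $\Dcal^b(A)$. This gives a recollement $\Rcal_U$ of $\Dcal^b(A)$ with
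\[
\Xcal=\Dcal^b(\End(U)),\qquad j^*=\RHom(U,-),\qquad j_!=-\otimes^L_{\End(U)}U,
\]
in which $\Ycal$ consists of the complexes with cohomology in $U^\perp$.

\section{Induced t-structures and finite intervals}

In this section we show that certain intervals of $\tors A$ are finite. The {\em tilt} at a torsion class $\Tcal$ (\cite{HRS}) is the bounded t-structure in $\Dcal^b(A)$ with aisle
\[
\Dcal_\Tcal^{\leq0}=\{Z: H^0Z\in\Tcal,\ H^iZ=0\text{ for }i>0\}.
\]
For a rigid module $U$ we put
\[
I(U)=\{\Tcal\in\tors A: U\in\Tcal\subset\Ecal(U)\}.
\]
Any torsion class lying between two elements of $I(U)$ again belongs to $I(U)$. The next statement is a part of Jasso's reduction (\cite{J}), expressed in the language of \cite{LV}.

\begin{proposition}\label{induced}
Let $U$ be rigid and $\Tcal\in I(U)$. Then the tilt at $\Tcal$ is induced with respect to $\Rcal_U$. Its restriction to $\Dcal^b(\End(U))$ is the standard t-structure, and its other restriction depends only on $\Tcal\cap U^\perp$.
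\end{proposition}

\begin{proof}
Let $Z\in\Dcal_\Tcal^{\leq0}$. For $i>0$ we have
\[
\Hom(U,Z[i])=\Hom(U,H^iZ)\oplus\Ext^1(U,H^{i-1}Z)=0,
\]
since $H^0Z\in\Ecal(U)$. So $j^*Z$ lies in the standard aisle.

Conversely, an object $Y$ of the standard aisle of $\Dcal^b(\End(U))$ is a bounded complex of projectives in non-positive degrees. Then $j_!Y$ is an iterated extension of summands of sums of objects $U[i]$ with $i\geq0$, so it lies in $\Dcal_\Tcal^{\leq0}$. Moreover $j^*j_!Y\cong Y$.

Hence $j^*\Dcal_\Tcal^{\leq0}$ is the standard aisle, and $j_!j^*\Dcal_\Tcal^{\leq0}\subset\Dcal_\Tcal^{\leq0}$. Proposition \ref{BBD} applies. The aisle of the other restriction consists of the complexes with cohomology in $U^\perp$, no cohomology in positive degrees, and $H^0$ in $\Tcal\cap U^\perp$.
\end{proof}

\begin{corollary}\label{finite interval}
If $U$ is rigid and $U^\perp$ is finite, then $I(U)$ is a finite set.
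\end{corollary}

\begin{proof}
By Propositions \ref{BBD} and \ref{induced}, a class $\Tcal\in I(U)$ is determined by $\Tcal\cap U^\perp$. This subcategory is closed under sums and summands, so there are finitely many possibilities for it.
\end{proof}

The next lemma will be used to finish a chain. We write $Q\setminus v$ for the quiver obtained by deleting a vertex $v$.

\begin{lemma}\label{exit}
Let $Q$ be connected and not Dynkin, and let $v$ be a vertex such that $Q\setminus v$ is Dynkin. Let $P$ be the indecomposable projective at $v$, and let $k\geq0$. Then only finitely many torsion classes contain $E=\tau^{-k}P$.
\end{lemma}

\begin{proof}
Passing to torsion-free classes, it is enough to show that only finitely many indecomposable modules $M$ satisfy $\Hom(E,M)=0$.

If $\Ext^1(E,M)\neq0$, then $k\geq1$ and, by \eqref{AR}, $M$ has a nonzero map to the preprojective module $\tau E$. There are finitely many such $M$. Otherwise $\Hom(P,\tau^kM[i])=0$ for all $i$. Then $\tau^kM$ is a shift of one of the finitely many indecomposable representations of $Q\setminus v$, and this representation determines $M$.
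\end{proof}

Maximal green sequences can also be glued along a partition of the vertices. This is well known (see \cite{CL} for arbitrary quivers), and we include the short proof in our case.

\begin{lemma}\label{triangular}
Suppose that the vertices of $Q$ are partitioned between two full subquivers $Q'$ and $Q''$, with no arrow from $Q'$ to $Q''$. Then $L(Q')+L(Q'')\subset L(Q)$. In particular, $n\in L(Q)$.
\end{lemma}

\begin{proof}
The part of a representation supported on $Q'$ is a subrepresentation. So $\Tcal=\fdmod\K Q'$ is a torsion class, with torsion-free class $\fdmod\K Q''$. Both are Serre subcategories. Hence $[0,\Tcal]\cong\tors\K Q'$ and, comparing torsion-free classes, $[\Tcal,\fdmod A]\cong\tors\K Q''$. Now concatenate maximal chains of the two intervals. The last claim follows by induction on $n$, taking for $Q'$ a sink.
\end{proof}

\section{Chains through finite intervals}

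In this section we study the lengths of the maximal green sequences that pass through prescribed torsion classes. The first lemma is the polygonal deformation argument of \cite{GM,HI}, applied to an interval.

\begin{lemma}\label{consecutive}
Let $[\Tcal,\Tcal']$ be a finite interval consisting of functorially finite torsion classes. Then the set $L(\Tcal,\Tcal')$ of lengths of its maximal chains consists of consecutive integers.
\end{lemma}

\begin{proof}
We use induction on the size of the interval, the case $\Tcal=\Tcal'$ being trivial. The set $L(\Tcal,\Tcal')$ is the union of the sets $1+L(\Tcal_1,\Tcal')$, where $\Tcal_1$ runs over the covers of $\Tcal$ in the interval. By induction each of these sets consists of consecutive integers. It therefore suffices to show that any two of them contain elements differing by at most $1$.

Let $\Tcal_1\neq\Tcal_2$ be two such covers. The interval $[\Tcal,\Tcal_1\vee\Tcal_2]$ is finite, so by Proposition \ref{polygon} it is a square or a pentagon. Follow each of its two sides by the same maximal chain of $[\Tcal_1\vee\Tcal_2,\Tcal']$. We obtain maximal chains through $\Tcal_1$ and through $\Tcal_2$ whose lengths differ by at most $1$.
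\end{proof}

\begin{definition}
An {\em outline} is a finite chain
\[
F:\quad 0=\Tcal_0\subset\Tcal_1\subset\dots\subset\Tcal_t=\fdmod A
\]
of torsion classes, not necessarily distinct, such that every interval $[\Tcal_{i-1},\Tcal_i]$ is finite. We write $L(F)$ for the set of lengths of the maximal green sequences that contain all the terms of $F$. Two outlines are {\em compatible} if their terms together form a chain.
\end{definition}

\begin{proposition}\label{outline}
For every outline $F$, the set $L(F)$ is a nonempty set of consecutive integers. If $F$ and $G$ are compatible outlines, then $L(F)\cap L(G)\neq\emptyset$.
\end{proposition}

\begin{proof}
A maximal green sequence containing $F$ is the same as a choice of a maximal chain in each $[\Tcal_{i-1},\Tcal_i]$. So such sequences exist, and every element of these intervals lies on one. By Theorem \ref{dictionary} all these elements are functorially finite. Thus $L(F)$ is the sum of the sets $L(\Tcal_{i-1},\Tcal_i)$, and Lemma \ref{consecutive} gives the first claim.

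If $F$ and $G$ are compatible, their union is again an outline, and $L(F\cup G)\subset L(F)\cap L(G)$.
\end{proof}

\section{Rigid regular modules for $T_{2,4,5}$ and $T_{2,3,7}$}

In this section we construct the rigid modules that our chains will follow. We treat both trees at once, using the parameters
\[
(m,r,p,s)=(3,4,4,2)\ \text{ for } T_{2,4,5},\qquad (m,r,p,s)=(2,6,5,3)\ \text{ for } T_{2,3,7}.
\]
In both cases $s=p-2\geq2$. We first work with the orientation $\Omega$ whose arrows are
\[
c\ra a,\qquad c\ra b_1\ra\dots\ra b_m,\qquad c\ra d_1\ra\dots\ra d_r.
\]
The quiver $\Omega\setminus d_r$ is Euclidean, of type $\tilde E_7$ or $\tilde E_8$ respectively. The quiver $\Omega\setminus b_m$ is Dynkin, of type $E_8$ or $D_9$ respectively.

We write a class in the Grothendieck group as $(c;a;b_1\dots b_m;d_1\dots d_r)$, using the same letter for a vertex and for its coordinate. The action of $\tau^{-1}$ is the product of the simple reflections, starting at $c$ and moving outwards. Explicitly, with $b_{m+1}=d_{r+1}=0$,
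\begin{equation}\label{coxeter}
\begin{aligned}
c'&=a+b_1+d_1-c, &\qquad a'&=c'-a,\\
b_i'&=c'-b_1+b_{i+1}, & d_i'&=c'-d_1+d_{i+1}.
\end{aligned}
\end{equation}

Let $X_0$ be the representation with space $\K$ at the vertices
\[
c,a,d_1,d_2\ \text{ for }T_{2,4,5},\qquad c,b_1,d_1,d_2,d_3,d_4\ \text{ for }T_{2,3,7},
\]
with identity maps between these spaces, and zero elsewhere. For $k\in\Z$ put $X_k=\tau^{-k}X_0\in\Dcal^b(\K\Omega)$, let $x_k$ be its class, and set $f(k)=\langle x_0,x_k\rangle$. The linear form $\langle x_0,-\rangle$ is $c-b_1-d_3$ for $T_{2,4,5}$ and $c-a-b_2-d_5$ for $T_{2,3,7}$. Table \ref{table} lists the values we need. Each row is obtained from the one above it by \eqref{coxeter}.

\begin{table}[ht]
\[
\begin{array}{r|cr|cr}
 & T_{2,4,5} & & T_{2,3,7} & \\
k & x_k & f(k) & x_k & f(k)\\ \hline
-5 & & & (2;1;10;221100) & 1\\
-4 & (2;1;110;2100) & 1 & (2;1;11;211000) & 0\\
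-3 & (2;1;211;1000) & 0 & (2;1;21;110000) & 0\\
-2 & (2;1;110;1111) & 0 & (2;1;10;211111) & 0\\
-1 & (1;0;100;1110) & -1 & (2;1;11;111110) & -1\\
0 & (1;1;000;1100) & 1 & (1;0;10;111100) & 1\\
1 & (1;0;111;1000) & 0 & (1;1;00;111000) & 0\\
2 & (1;1;110;0000) & 0 & (1;0;11;110000) & 0\\
3 & (1;0;100;1111) & -1 & (1;1;10;100000) & 0\\
4 & (1;1;000;1110) & 0 & (2;1;11;111111) & -1\\
5 & (1;0;111;1100) & 0 & (1;0;10;111110) & 0\\
6 & (1;1;110;1000) & 0 & (1;1;00;111100) & 0\\
7 & (2;1;211;1111) & -1 & (1;0;11;111000) & 0\\
8 & (2;1;110;2221) & -1 & (1;1;10;110000) & 0\\
9 & (2;1;211;2210) & -1 & (2;1;11;211111) & -1\\
10 & (3;2;221;3211) & 0 & (2;1;21;111110) & -1\\
11 & & & (2;1;10;222211) & 0\\
12 & & & (2;1;11;222110) & -1\\
13 & & & (2;1;21;221100) & 0
\end{array}
\]
\caption{The $\tau$-orbit of $X_0$.}\label{table}
\end{table}

Since $\tau$ preserves the Euler form, and by \eqref{AR},
\begin{equation}\label{symmetry}
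\langle x_k,x_l\rangle=f(l-k),\qquad f(-1-k)=-f(k).
\end{equation}
Let $\varepsilon$ be the dimension vector of the simple projective module at $d_r$, and let $\delta$ be the minimal positive null root of $\Omega\setminus d_r$. So $\delta$ is $(4;2;321;3210)$ or $(6;3;42;543210)$. The table shows that
\begin{equation}\label{relations}
x_{p-1}-x_{-1}=\varepsilon,\qquad x_{-1}+x_0+\dots+x_{p-2}=\delta.
\end{equation}

The vanishing in the next lemma is an instance of a known property of regular bricks (see \cite{Kr}). We give a direct proof.

\begin{lemma}\label{no forward}
The objects $X_k$ are indecomposable rigid regular modules, and $\Hom(X_k,X_l)=0$ whenever $k<l$.
\end{lemma}

\begin{proof}
We have $\End(X_0)=\K$ and $f(0)=1$, so $X_0$ is indecomposable and rigid. Suppose that it is preprojective or preinjective. Then a power of $\tau$, combined with a shift, takes it to an indecomposable projective $P$. This gives $f(k)=\langle P,\tau^{-k}P\rangle\geq0$ for all $k\geq0$, whereas $f(p-1)=-1$. So $X_0$ is regular, and all $X_k$ are indecomposable rigid regular modules.

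Next, $X_0\not\cong X_k$ for $k\geq1$. Otherwise $\tau^{-k}$ would fix all $x_l$, and hence $\varepsilon$ by \eqref{relations}. The simple projective $S$ at $d_r$ would then have the same dimension vector as the module $\tau^{-k}S$. So it would be isomorphic to this module, which is not projective.

It remains to prove $\Hom(X_0,X_k)=0$ for $k\geq1$, which we do by induction. The modules $X_0$ and $X_1$ are indecomposable with spaces of dimension at most one, so each is generated by its space at $c$. A nonzero map $X_0\ra X_1$ would therefore be surjective. This is impossible, since the support of $X_1$ is not contained in that of $X_0$.

Let $k\geq2$. By \eqref{AR} and induction, $\Ext^1(X_k,X_0)\cong\Hom(X_0,X_{k-1})^*=0$. By Lemma \ref{HR}, a nonzero map $g:X_0\ra X_k$ is injective or surjective, and we have seen that it is not bijective. If $g$ is injective, applying powers of $\tau^k$ gives an infinite chain of proper injections $\dots\ra X_{-2k}\ra X_{-k}\ra X_0$. If $g$ is surjective, applying powers of $\tau^{-k}$ gives an infinite chain of proper surjections $X_0\ra X_k\ra X_{2k}\ra\cdots$. Both are impossible, as $X_0$ is finite dimensional.
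\end{proof}

\begin{lemma}\label{ext}
We have $\Ext^1(X_k,X_l)=0$ if $l-k\leq-2$ or
\[
l-k\in\{0,\ 2,\ s,\ p,\ p+s,\ 2p+s\},
\]
and $\Ext^1(X_k,X_l)\neq0$ if $l-k=2p$.
\end{lemma}

\begin{proof}
If $l-k\leq-2$, then $\Ext^1(X_k,X_l)\cong\Hom(X_l,X_{k-1})^*=0$ by Lemma \ref{no forward}. The case $l=k$ is rigidity. If $l>k$, the same lemma gives $\dim\Ext^1(X_k,X_l)=-f(l-k)$, and the claims can be read from Table \ref{table}.
\end{proof}

We now define the modules $U_j$, for $j\in\Z$, by
\[
U_0=X_0\oplus X_s\oplus X_{p+s},\qquad U_1=X_0\oplus X_p\oplus X_{p+s},\qquad U_{j+2}=\tau^{-p}U_j.
\]
Thus, for $T_{2,4,5}$, the indices of the summands of $U_0,U_1,U_2,U_3,\dots$ are
\[
\{0,2,6\},\quad\{0,4,6\},\quad\{4,6,10\},\quad\{4,8,10\},\quad\dots
\]

\begin{lemma}\label{order}
We have $\Ext^1(U_i,U_j)=0$ whenever $j\leq i+1$, and $\Ext^1(U_i,U_{i+2})\neq0$ for all $i$. In particular, every $U_i$ is rigid.
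\end{lemma}

\begin{proof}
By periodicity we may assume $i\in\{0,1\}$. Let $X_k$ be a summand of $U_i$, so that $k\in\{0,s,p,p+s\}$. Let $X_l$ be a summand of some $U_j$ with $j\leq i+1$. Then $l=tp$ with $t\leq1$, or $l=tp+s$ with $t\leq i+1$. Therefore $l-k$ has one of the forms
\[
tp\ \ (t\leq1),\qquad tp+s\ \ (t\leq2),\qquad tp-s\ \ (t\leq 1).
\]
For the first form we use that $k=s$ occurs only when $i=0$. Since $p-s=2$ and $s\geq2$, each of these numbers is at most $-2$ or lies in $\{0,2,s,p,p+s,2p+s\}$. The vanishing now follows from Lemma \ref{ext}.

The same lemma gives the non-vanishing. Indeed $X_s$ and $X_{2p+s}$ are summands of $U_0$ and $U_2$, while $X_0$ and $X_{2p}$ are summands of $U_1$ and $U_3$.
\end{proof}

\begin{lemma}\label{dynkin perp}
The category $U_j^\perp$ is finite for every $j$.
\end{lemma}

\begin{proof}
The indecomposables of $U^\perp$ are, up to shift, the indecomposable objects $Z$ of the derived category with $\Hom(U,Z[i])=0$ for all $i$. So finiteness of $U^\perp$ is not affected if we apply a power of $\tau$ to a regular module $U$. It therefore suffices to treat
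\[
U=X_{-1}\oplus X_{p-1}\oplus X_k\quad\text{with}\quad k=-1-s\ \text{ or }\ k=p+s-1,
\]
which are the modules $\tau^{s+1}U_0$ and $\tau U_1$.

Suppose that $M\in U^\perp$ is nonzero and that its dimension vector $y$ satisfies $\langle y,y\rangle\leq0$. By \eqref{relations},
\[
y(d_r)=\langle\varepsilon,y\rangle=\langle x_{p-1},y\rangle-\langle x_{-1},y\rangle=0.
\]
So $y$ is supported on the Euclidean quiver $\Omega\setminus d_r$, and hence it is a positive multiple of $\delta$. It follows that $\langle x_k,\delta\rangle=0$. However, \eqref{symmetry}, \eqref{relations} and Table \ref{table} give
\[
\langle x_{-1-s},\delta\rangle=-\langle x_{p+s-1},\delta\rangle=f(s)+f(s+1)+\dots+f(p+s-1)=-1.
\]
So there is no such $M$, and $U^\perp$ is finite by the remark after Theorem \ref{perp}.
\end{proof}

The following proposition collects what we need, for an arbitrary orientation.

\begin{proposition}\label{sequence}
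Let $Q$ be any orientation of $T_{2,4,5}$ or $T_{2,3,7}$, and let $P$ be the indecomposable projective $\K Q$-module at the vertex $b_m$. There are regular $\K Q$-modules $U_j$, $j\in\Z$, such that $U_{j+2}\cong\tau^{-p}U_j$ and:
\begin{enumerate}
\item $\Ext^1(U_i,U_j)=0$ for $j\leq i+1$, and $\Ext^1(U_i,U_{i+2})\neq0$;
\item $U_j^\perp$ is finite for every $j$;
\item $\Hom(P,U_{-1}\oplus U_0\oplus U_1)=0$ and $\Hom(P,\tau^{1-p}P)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $Q=\Omega$. Then (1) and (2) are Lemmas \ref{order} and \ref{dynkin perp}. Statement (3) says that certain modules vanish at $b_m$. The summands of $U_{-1}\oplus U_0\oplus U_1$ are the $X_k$ with $k\in\{-p,0,s,p,p+s\}$, and these vanish at $b_m$ by Table \ref{table}. The module $P$ is simple, and \eqref{coxeter} gives the following dimension vectors for $P,\tau^{-1}P,\dots,\tau^{1-p}P$. For $T_{2,4,5}$ they are
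\[
(0;0;001;0000),\quad(0;0;010;0000),\quad(0;0;100;0000),\quad(1;1;000;1111),
\]
and for $T_{2,3,7}$ they are
\begin{gather*}
(0;0;01;000000),\quad(0;0;10;000000),\quad(1;1;00;111111),\\
(1;0;11;111110),\quad(1;1;10;111100).
\end{gather*}
In both cases the last vector vanishes at $b_m$.

Any two orientations of a tree are related by reflections at sinks and sources. The derived reflection functors (see \cite{H}) give a triangle equivalence $\Dcal^b(\K\Omega)\ra\Dcal^b(\K Q)$. It commutes with $\tau$, sends regular modules to regular modules, and sends the projective at each vertex into the $\tau$-orbit of the projective at the same vertex. Composing with a power of $\tau$, we may assume that it sends the projective at $b_m$ to $P$. Statements (1)--(3) are invariant under such an equivalence, so the images of the modules $U_j$ are as required.
\end{proof}

\section{Maximal green sequences of every length}

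In this section we prove the main result, first for the two trees and then for larger quivers.

\begin{theorem}\label{trees}
Let $Q$ be any orientation of $T_{2,4,5}$ or $T_{2,3,7}$, so that $n=9$ or $n=10$. Then $Q$ has a maximal green sequence of length $\ell$ for every $\ell\geq n$.
\end{theorem}

\begin{proof}
Since $L(Q)=L(Q^{\rm op})$ and $b_m$ has only one neighbour, we may assume that $b_m$ is a source. Let $P$ and $U_j$ be as in Proposition \ref{sequence}.

We start by naming some torsion classes. Let $\Scal$ be the category of modules that vanish at $b_m$. It is a torsion class, and it is finite because $Q\setminus b_m$ is Dynkin. Its torsion-free class consists of the sums of copies of the simple module at $b_m$, so $\fdmod A$ covers $\Scal$. For $j\geq1$ let $\Tcal_j$ be the smallest torsion class containing $U_1,\dots,U_j$. Put
\[
\Vcal_0=\Scal\cap\Ecal(U_1),\qquad\Vcal_j=\Ecal(U_j)\cap\Ecal(U_{j+1})\quad(j\geq1).
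\]
By parts (1) and (3) of Proposition \ref{sequence},
\begin{equation}\label{inclusions}
\Tcal_1\subset\Vcal_0,\qquad \Tcal_j\subset\Tcal_{j+1}\subset\Vcal_j\quad(j\geq1).
\end{equation}
Moreover, for $j\geq1$ the module $U_{j+2}$ is not in $\Ecal(U_j)$, which contains $\Tcal_{j+1}$. Hence
\begin{equation}\label{strict}
\Tcal_2\subsetneq\Tcal_3\subsetneq\Tcal_4\subsetneq\cdots.
\end{equation}

We claim that the following intervals are finite:
\begin{enumerate}
\item[(a)] $[0,\Scal]$;
\item[(b)] $[\Tcal_j,\Ecal(U_j)]$, for every $j\geq1$;
\item[(c)] $[\Vcal_j,\fdmod A]$, for every $j\geq0$.
\end{enumerate}
For (a) this holds because $\Scal$ is finite. The interval in (b) is contained in $I(U_j)$, which is finite by Proposition \ref{sequence}(2) and Corollary \ref{finite interval}. For (c), consider the preprojective modules $E_i=\tau^{1-ip}P$, where $i\geq1$. If $|j-2i|\leq1$, then \eqref{AR} and Proposition \ref{sequence}(3) give
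\[
\Ext^1(U_j,E_i)\cong\Hom(\tau^{-ip}P,U_j)^*\cong\Hom(P,U_{j-2i})^*=0.
\]
So $E_i$ belongs to $\Vcal_{2i-1}$ and to $\Vcal_{2i}$. Proposition \ref{sequence}(3) also says that $E_1\in\Scal$, so $E_1\in\Vcal_0$. Thus every $\Vcal_j$ contains some $E_i$, and (c) follows from Lemma \ref{exit}.

Now consider the following chains, in which $j\geq1$:
\begin{align*}
F_0:&\quad 0\subset\Scal\subset\fdmod A,\\
G_0:&\quad 0\subset\Vcal_0\subset\fdmod A,\\
F_j:&\quad 0\subset\Tcal_1\subset\dots\subset\Tcal_j\subset\Ecal(U_j)\subset\fdmod A,\\
G_j:&\quad 0\subset\Tcal_1\subset\dots\subset\Tcal_{j+1}\subset\Vcal_j\subset\fdmod A.
\end{align*}
Each of them is an outline. Indeed, by \eqref{inclusions} its first step lies in the interval (a), its last step lies in an interval of type (c), and each remaining step lies in an interval of type (b).

In the sequence $F_0,G_0,F_1,G_1,F_2,\dots$ any two neighbours are compatible. This follows from \eqref{inclusions}, together with
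\[
\Vcal_0\subset\Scal,\qquad\Vcal_j\subset\Ecal(U_j)\ \ (j\geq1),\qquad\Vcal_j\subset\Ecal(U_{j+1})\ \ (j\geq0).
\]
By Proposition \ref{outline}, each of the sets $L(F_0),L(G_0),L(F_1),L(G_1),\dots$ consists of consecutive integers and meets the next one. So their union $L$ is a set of consecutive integers, contained in $L(Q)$.

By Lemma \ref{triangular} the quiver $Q\setminus b_m$ has a maximal green sequence of length $n-1$, and therefore $n\in L(F_0)$. By \eqref{strict}, every element of the nonempty set $L(F_j)$ is at least $j-2$. Hence $L$ contains $n$ and is not bounded above, so it contains every $\ell\geq n$.
\end{proof}

Recall that a full subquiver $Q'$ of $Q$ is {\em convex} if it contains every path of $Q$ that starts and ends in $Q'$.

\begin{theorem}\label{main}
Let $Q$ be an acyclic quiver with $n$ vertices. Suppose that it has a convex subquiver whose underlying graph is $T_{2,4,5}$ or $T_{2,3,7}$. Then
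\[
L(Q)=\{\ell\in\Z:\ell\geq n\}.
\]
In particular, $Q$ has infinitely many maximal green sequences and satisfies the no gap conjecture.
\end{theorem}

\begin{proof}
Let $Q'$ be the convex subquiver, with $n'$ vertices. Let $Q_1$ be the full subquiver on the vertices outside $Q'$ that can be reached by a path from $Q'$, and let $Q_2$ be the full subquiver on all remaining vertices outside $Q'$. By convexity there is no arrow from $Q_1$ to $Q'$. By construction there is no arrow from $Q_1$ or $Q'$ to $Q_2$. Applying Lemma \ref{triangular} twice, we obtain
\[
L(Q_1)+L(Q')+L(Q_2)\subset L(Q),
\]
and so $(n-n')+L(Q')\subset L(Q)$. By Theorem \ref{trees}, $L(Q)$ contains every $\ell\geq n$. The other inclusion is \eqref{lower}.
\end{proof}

A connected subquiver of a tree is convex. So the theorem applies to every orientation of every tree that contains $T_{2,4,5}$ or $T_{2,3,7}$. Together with \cite{BDP}, this decides finiteness for all but five of the trees with three arms.

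\begin{corollary}\label{stars}
Let $Q$ be an orientation of $T_{u,v,w}$, where $2\leq u\leq v\leq w$ and
\[
(u,v,w)\notin\{(3,3,4),\ (3,3,5),\ (3,3,6),\ (3,4,4),\ (4,4,4)\}.
\]
Then $Q$ has finitely many maximal green sequences if and only if it is Dynkin or Euclidean.
\end{corollary}

\begin{proof}
Dynkin and Euclidean quivers have finitely many by \cite{BDP}. Theorem \ref{main} applies if $v\geq4$ and $w\geq5$, or if $v\geq3$ and $w\geq7$. In the remaining cases we have $v=2$, or $v=3$ and $w\leq6$, or $v=w=4$. Among these, the triples with $1/u+1/v+1/w<1$, that is, the wild ones, are the five listed.
\end{proof}

\begin{corollary}\label{almost all}
Consider the quivers with vertices $1,\dots,n$ that have at most one arrow $i\ra j$ for each pair $i<j$, and no other arrows. As $n\ra\infty$, the proportion of these quivers $Q$ with $L(Q)=\{\ell\in\Z:\ell\geq n\}$ tends to $1$.
\end{corollary}

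\begin{proof}
Choose $\lfloor n/9\rfloor$ disjoint blocks of nine consecutive vertices. Each block spans a convex subquiver. For a uniformly chosen $Q$, each of these subquivers has underlying graph $T_{2,4,5}$ with probability at least $2^{-36}$, and these events are independent. So Theorem \ref{main} applies with probability at least $1-(1-2^{-36})^{\lfloor n/9\rfloor}$.
\end{proof}

\begin{example}
Let $Q$ be any orientation of $E_{10}=T_{2,3,7}$. Deleting the end of the long arm leaves a Euclidean quiver, which has finitely many maximal green sequences, while $Q$ has one of every length $\ell\geq10$. By Keller's theorem (\cite{Ke1}), the refined Donaldson--Thomas invariant of $Q$ is a product of exactly $\ell$ quantum dilogarithms for every $\ell\geq10$.
\end{example}

\begin{remark}
We do not classify the acyclic quivers with infinitely many maximal green sequences. In particular, we do not decide the five cases left out of Corollary \ref{stars}, nor whether nine is the least possible number of vertices. The no gap conjecture for the wild quivers not covered by Theorem \ref{main} is not addressed here.
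\end{remark}

\end{document}
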